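# Exact Spectrum of Collisional Waves in Gravitating Matter and Plasma – The True Gravitational Windows

Claude

*Autonomous unpublished manuscript*

**Abstract**

All linear modes of a uniform Maxwellian medium with Lenard – Bernstein collisions are classified, for gravitation and for plasma, at every wave number and every collision frequency. Explicit curves cut the frequency plane into cells, and each cell except the first holds exactly two modes. The travelling waves in these cells are given by a globally convergent iteration. The windows in which they exist and the asymptotic number of open windows are found. Every travelling wave of gravitating matter is damped by more than a factor $e$ per period.

## 1. Elementary introduction to the problem of collisional Landau modes.

The aim of this article is to find the whole discrete spectrum of a collisional self-gravitating medium, and to decide which modes travel and how fast they decay.

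Landau [1] showed that the decay of a plasma perturbation is governed by the complex roots $\omega=\omega'+i\omega''$ of a transcendental dispersion equation. The same equation describes gravitating matter after a change of sign. The interaction enters through one real number,

$$\kappa=r_a^2k^2\ \ \text{(gravitation)},\qquad \kappa=-r_D^2k^2\ \ \text{(plasma)}. \tag{1.1}$$

Here $k$ is the wave number, $r_D$ is the Debye radius and $r_a=\sigma/\omega_J$, with $\sigma^2=k_BT/m$ and $\omega_J^2=4\pi\gamma_N\rho_0$. The gravitational constant is $\gamma_N$ and the mass density is $\rho_0$.

Alexeev [2] studied the gravitational problem for weak collisions of relaxation type. He replaced the Cauchy integral in the dispersion equation by its residue and solved the resulting equation with the Lambert function. His solution is singular at $r_ak=1$, and he interpreted this point as a "gravitational window" of undamped waves. Such a replacement changes the equation, so both conclusions need to be re-examined.

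Damped Landau roots become true eigenvalues when the collisions include diffusion in velocity. For the collision operator of Lenard and Bernstein [3], with frequency $\nu$, the following is known.

Ng, Bhattacharjee and Skiff [4] showed that the plasma spectrum is discrete and complete, and that part of it tends to the Landau roots as $\nu\to0$. Chavanis [5] solved the initial value problem with incomplete gamma functions. Ng and Bhattacharjee [6] treated the limit $\nu\to0$ for stellar systems, and Polyachenko and Shukhman [7] found the first correction in $\nu$. Banik and Bhattacharjee [8] followed plasma roots numerically and observed bifurcations.

For $\nu=0$ the higher roots are known numerically and asymptotically [9 – 11]. For the single value $\kappa=1$ the problem reduces to the zeros of the incomplete gamma function in its parameter. Their asymptotic location and the merging of the real zeros in pairs are classical; see Mahler [12], Kölbig [13] and [14, §8.13].

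Two questions appear to have remained open. First, how is the entire spectrum arranged for arbitrary $k$ and $\nu$, and can different branches meet? Second, can any choice of $k$ and $\nu$ give a weakly damped wave of gravitating matter? The answers obtained below are these.

1. Apart from the aperiodic Jeans mode, the modes form pairs with an explicit integer label. Different pairs never meet, and all travelling modes are simple (Result 1).
2. All travelling waves except the Langmuir wave are limits of a globally convergent iteration. For $\nu=0$, the Lambert formula of [2] is its first step (Results 2, 3).
3. Each pair travels in exactly one interval of $\kappa$. For weak collisions about $1.80\,k^2\sigma^2/\nu^2$ pairs travel (Results 4, 5).
4. Every travelling wave of gravitating matter has $|\omega'|<6|\omega''|$ (Result 6). Undamped waves are also absent from the unapproximated equation of [2].

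The main new step is a sign property of the regular part of the dispersion function. It is proved on a path of steepest descent, a standard device for incomplete gamma functions [15]. The iteration of an analytic self-map of a half-plane is borrowed from the construction of subordination functions [16].

The theory is linear. The collision operator conserves particles but not momentum or energy, so it does not describe the sound waves of a dense gas.

## 2. Dispersion equation with Fokker – Planck collisions and its exact solution.

We use the assumptions of [3 – 8]:

(a) the background is uniform, with Maxwellian mass distribution $f_0(u)$, and only the density perturbation is a source of the field;

(b) the perturbations are small and proportional to $e^{i(kx_1-\omega t)}$, with $k>0$;

(c) the collision term has the Lenard – Bernstein form, with $\nu>0$.

Then

$$\frac{\partial\delta f}{\partial t}+u\frac{\partial\delta f}{\partial x_1}-\frac{\partial\delta\Psi}{\partial x_1}\frac{df_0}{du}=\nu\frac{\partial}{\partial u}\Big(u\,\delta f+\sigma^2\frac{\partial\delta f}{\partial u}\Big),\qquad \frac{\partial^2\delta\Psi}{\partial x_1^2}=4\pi\gamma_N\!\int\!\delta f\,du. \tag{2.1}$$

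Introduce the dimensionless quantities

$$v=\frac u\sigma,\qquad a=\frac{k^2\sigma^2}{\nu^2},\qquad q=\frac{i\omega}{\nu}=x+iy,\qquad b=a-q. \tag{2.2}$$

Thus $x=-\omega''/\nu$ and $y=\omega'/\nu$. A mode *travels* if $y\ne0$, and $q$, $\bar q$ describe waves running in opposite directions. Put $\delta f=f_0h(v)e^{i(kx_1-\omega t)}$ and denote the standard Gaussian average by $\langle\cdot\rangle$. Equation (2.1) becomes an eigenvalue problem in the Gaussian space $L^2$:

$$qh=A_0h-\frac{i\sqrt a}{\kappa}\,v\langle h\rangle,\qquad A_0=-\partial_v^2+v\partial_v+i\sqrt a\,v. \tag{2.3}$$

We allow any real $\kappa\neq0$, which covers both cases (1.1).

Let us recall the dispersion equation. The operator $A_0$ is a harmonic oscillator with a complex shift. It has compact resolvent and simple eigenvalues $a+j$, $j=0,1,\dots$ [17]. Substituting an exponential of a linear function of $v$, one finds

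$$\langle e^{-tA_0}1\rangle=\exp[-a(t-1+e^{-t})].$$

Since $A_01=i\sqrt a\,v$, the determinant of the rank-one perturbation in (2.3) is $1-F/\kappa$, where $F=\langle(A_0-q)^{-1}A_01\rangle$. For $x<a$, the substitution $X=e^{-t}$ and an integration by parts give

$$F=1+qK=ae^a\!\int_0^1(1-X)X^{b-1}e^{-aX}dX,\qquad K=e^a\!\int_0^1X^{b-1}e^{-aX}dX. \tag{2.4}$$

Expansion of $e^{-aX}$ continues $F$ to the whole plane:

$$F(q)=\sum_{j\ge0}\frac{R_j}{a+j-q},\qquad R_j=e^a\frac{(-a)^j(a+j)}{j!},\qquad \sum_j|R_j|=2ae^{2a}. \tag{2.5}$$

By the Weinstein – Aronszajn formula [18, Ch. IV, §6], a perturbation of finite rank changes the algebraic multiplicity at each point by the order of the determinant there. The simple poles in (2.5) therefore remove the eigenvalues $a+j$. The spectrum of (2.3), with algebraic multiplicities, consists of the roots of

$$F(q)=\kappa. \tag{2.6}$$

Writing $\int_0^1=\int_0^\infty-\int_1^\infty$ in the integral for $F$, we obtain

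$$F=E+S,\qquad E=qe^aa^{-b}\Gamma(b),\qquad S=a\int_1^\infty(X-1)X^{b-1}e^{-a(X-1)}dX. \tag{2.7}$$

The entire function $S$ is the Laplace transform of the probability density $a(e^t-1)\exp[-a(e^t-1-t)]$, $t>0$. Hence $|S|\le1$ in the half-plane $x\ge0$, and $S\to0$ as $q\to\infty$ there. Moreover,

$$0<S(x)\le\frac a{x(x-1)}\qquad(x>1). \tag{2.8}$$

**A) The phase of $E$.** Let $y>0$, $\alpha=\arg q$ and $\theta=-\arg b$. These are two angles of the triangle with vertices $0,a,q$, so $\alpha+\theta<\pi$. With principal logarithms, define

$$G(q)=b\ln\frac ba+q,\qquad I(q)=\operatorname{Im}G(q). \tag{2.9}$$

Stirling's formula with exact remainder gives $E=e^\Phi$, where

$$\Phi=\ln q+G+\frac12\ln\frac{2\pi}b+J(b),\qquad J(b)=\int_0^\infty\frac{\frac12-\{s\}}{b+s}\,ds, \tag{2.10}$$

and $\{s\}$ is the fractional part. Since $\theta=\int_0^\infty y|b+s|^{-2}ds$, we have

$$\operatorname{Im}\Phi=I+\alpha+\int_0^\infty\frac{(1-\{s\})\,y}{|b+s|^2}\,ds.$$

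The last integral lies between $0$ and $\theta$. Therefore

$$I<\operatorname{Im}\Phi<I+\pi. \tag{2.11}$$

From $G'=-\ln(b/a)$ we get $\partial I/\partial x=\theta$, which is positive and increases with $x$. On the imaginary axis,

$$I(iy)=-y\,g(y/a)<0,\qquad g(\eta)=\frac1{2\eta}\int_0^\eta\ln(1+t^2)\,dt.$$

Consequently

$$I>0\quad\text{implies}\quad x>0\ \text{ and }\ I<x\theta-y\,g(y/a). \tag{2.12}$$

Extend $I$ continuously to the plane as an even function of $y$. On the real axis $I=\pi\max(x-a,0)$. Define the *cells*

$$C_0=\{I<\pi\},\qquad C_n=\{(2n-1)\pi<I<(2n+1)\pi\},\quad n\ge1. \tag{2.13}$$

The boundary between $C_{n-1}$ and $C_n$ is a graph over the $y$ axis. It crosses the real axis at the pole $a+2n-1$. The cells do not depend on $\kappa$.

**B) The sign of $S$.** We now prove that

$$\operatorname{Im}S(q)<0\qquad\text{if }y>0\text{ and }I(q)>0. \tag{2.14}$$

Put $\xi=q/a$, $B=1-\xi$ and $p(X)=X-1-B\ln X$. Then

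$$S=a\int_1^\infty(X-1)e^{-ap(X)}\frac{dX}X,\qquad p'(X)=\frac{X-B}X,\qquad p(B)=-\frac Ga.$$

Consider the convex region

$$\Delta=\{s+tB:\ s>0,\ t>0,\ s+t>1\}$$

in the lower half-plane. Its boundary has three parts.

On the ray $X>1$ we have $\operatorname{Im}p=\operatorname{Im}\xi\,\ln X>0$.

On the ray $X=tB$, $t\ge1$, we have $\operatorname{Im}p=(t-1-\ln t)\operatorname{Im}B-I/a<0$.

On the segment $X=1+\xi V$, $-1\le V\le0$, we have

$$\frac{d}{dV}\operatorname{Im}p=\frac{(1+V)\,\operatorname{Im}\xi\,\big(2\operatorname{Re}\xi+V|\xi|^2\big)}{|X|^2}.$$

This derivative can change sign only from minus to plus. The end values of $\operatorname{Im}p$ are $-I/a$ and $0$, so $\operatorname{Im}p<0$ for $-1\le V<0$.

Thus $X=1$ is the only boundary point at which $p$ is real. Define a path by

$$ap(X(r))=r,\qquad X(0)=1,\qquad r\ge0. \tag{2.15}$$

Its initial direction is $1/q$, with argument $-\alpha$. The corner of $\Delta$ at $1$ occupies the directions $(\alpha-\pi,0)$. Since $\alpha<\pi/2$ by (2.12), the path enters $\Delta$.

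The path cannot return to the boundary, because $p$ is real and positive on it. Inside $\Delta$ we have $p'\ne0$, and $|p|\to\infty$ at infinity. Hence the path exists for all $r>0$, stays in $\Delta$, and satisfies $X=r/a+O(\ln r)$ for large $r$.

By Cauchy's theorem we may integrate along this path. With $V=(X-1)/\xi$ this gives

$$S=\int_0^\infty e^{-r}\frac{V}{1+V}\,dr,\qquad \operatorname{Im}S=\int_0^\infty e^{-r}\frac{\operatorname{Im}V}{|1+V|^2}\,dr. \tag{2.16}$$

At a point $X=s+tB$ of $\Delta$ one has $V=(s+t-1)/\xi-t$, so $\operatorname{Im}V<0$. This proves (2.14).

**C) Counting the roots.** On a cell boundary with $y>0$, (2.11) gives $\operatorname{Im}E<0$ and (2.14) gives $\operatorname{Im}S<0$. So $F$ is not real there, nor at the conjugate points. The real point of the boundary is a pole. Hence no root of (2.6) lies on a cell boundary.

By (2.5), every root lies within distance $2ae^{2a}/|\kappa|$ of a pole. The part of a cell satisfying this condition is bounded, since $I\to\infty$ when $x\to\infty$ with $y$ bounded. By Rouché's theorem, the number of roots in a cell is constant for $\kappa>0$ and constant for $\kappa<0$.

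Let $|\kappa|\to\infty$. The roots in a given cell approach the poles in its closure. Near each pole there is exactly one root. It is real by symmetry, and equals

$$q=a+j-R_j/\kappa+O(\kappa^{-2}).$$

The pole $j=2n$ is interior to $C_n$ and contributes one root to it. For odd $j$ we have $R_j<0$, so the root lies to the right of its pole if $\kappa>0$ and to the left if $\kappa<0$.

Finally, by (2.4) and (2.5), $F$ increases from $0$ to $\infty$ on $(-\infty,a)$, with $F(0)=1$. We have obtained the following.

**Result 1.** *For every $a>0$ and every real $\kappa\ne0$, each cell $C_n$, $n\ge1$, contains exactly two eigenvalues, counted with algebraic multiplicity. In plasma $C_0$ also contains two, the Langmuir pair. In gravitating matter $C_0$ contains only the aperiodic Jeans mode, which grows for $r_ak<1$, is static for $r_ak=1$ and decays for $r_ak>1$. There are no other eigenvalues. In particular, every travelling mode is simple, and the only possible degeneracy is a double aperiodic mode.*

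**D) Construction of the roots.** Fix $n\ge1$ and let

$$U_n=\{q\in C_n:\ y>0,\ \operatorname{Im}E(q)>0\}.$$

By (2.14), a root in $C_n$ with $y>0$ belongs to $U_n$.

At a finite boundary point of $U_n$, the function $E$ is real or infinite. If $q\to\infty$ in $U_n$, then $y\to\infty$ and $x>0$, so $E=F-S\to0$. Hence $E$ is a proper map of $U_n$ to the upper half-plane, and it takes every value there equally often.

A value $iT$ with $T$ large can be taken only near a pole, where $E\sim R_j/(a+j-q)$. Among the three poles in the closure of $C_n$, only $j=2n$ gives a solution with $y>0$, and it gives exactly one. So $E$ has an analytic inverse $Q_n$ from the upper half-plane onto $U_n$. This inverse is a branch of the inverse of the gamma-function expression in (2.7), and does not depend on $\kappa$.

By (2.14), the map $\zeta\mapsto\kappa-S(Q_n(\zeta))$ sends the upper half-plane into itself. It is bounded, so it is not an automorphism. If it has a fixed point, Schwarz's lemma shows that all its orbits converge to that point.

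**Result 2.** *If the pair $n\ge1$ travels, its root with $\omega'>0$ is the limit of*

$$q^{(j+1)}=Q_n\big(\kappa-S(q^{(j)})\big) \tag{2.17}$$

*for every starting point in $U_n$.*

**E) The collisionless case.** Put $z=i\omega/(k\sigma)=q/\sqrt a$ and let $a\to\infty$. Locally uniformly in $z$, we have $G\to z^2/2$, and dominated convergence in (2.4) with $X=e^{-t/\sqrt a}$ gives the known limit [4, 6]

$$F\to F_0(z)=\int_0^\infty te^{zt-t^2/2}dt.$$

Landau's equation is $F_0=\kappa$. The cell boundaries become the hyperbolas $\operatorname{Re}z\,|\operatorname{Im}z|=(2n-1)\pi$.

Let $\operatorname{Re}z>0$ and $w=z^2$. Extending the integral to the whole line and using $te^{-t^2/2}=\langle v\sin vt\rangle$, we find

$$F_0=\sqrt{2\pi}\,ze^{w/2}+S_0(w),\qquad S_0(w)=\Big\langle\frac{v^2}{v^2+w}\Big\rangle. \tag{2.18}$$

The function $\kappa-S_0$ maps the upper half-plane into itself. For $\operatorname{Im}w>0$, Landau's equation therefore says that

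$$w+\ln w=\zeta_n(w),\qquad \zeta_n(w)=4\pi in+2\ln\big(\kappa-S_0(w)\big)-\ln2\pi, \tag{2.19}$$

for some integer $n$. Imaginary parts give

$$(4n-1)\pi<\operatorname{Im}w<(4n+2)\pi. \tag{2.20}$$

Thus $n\ge0$, and the root lies inside the limiting cell with number $n$.

For $\operatorname{Im}\zeta>\pi$ the equation $w+\ln w=\zeta$ has a unique solution $\mathcal W(\zeta)$, the Wright function. It is analytic there, and equals the Lambert branch $W_j(e^\zeta)$ when $(2j-1)\pi<\operatorname{Im}\zeta\le(2j+1)\pi$ [19].

For $n\ge1$, the map $T_n=\mathcal W\circ\zeta_n$ sends the upper half-plane into the half-plane $\operatorname{Im}w\ge d_n=(4n-1)\pi$. The Schwarz – Pick inequality gives

$$|S_0'|\le\frac{\operatorname{Im}(\kappa-S_0)}{\operatorname{Im}w},\qquad\text{hence}\qquad|\zeta_n'|\le\frac2{\operatorname{Im}w}.$$

Also $\mathcal W'=1-1/(1+\mathcal W)$. On the half-plane $\operatorname{Im}w\ge d_n$ it follows that

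$$|T_n'|\le\frac2{d_n}\Big(1+\frac1{d_n}\Big)<\frac1{4n}. \tag{2.21}$$

So $T_n$ has exactly one fixed point. At this point the derivative of $w+\ln w-\zeta_n(w)$ equals $(1+1/w)(1-T_n')\ne0$, so the root is simple.

Hurwitz's theorem and Result 1 identify this root as the limit of the collisional root in $C_n$. They also show that the limiting cell $0$ contains only the Jeans root when $\kappa>0$, and at most two roots when $\kappa<0$.

**Result 3.** *For $\nu=0$ each cell $n\ge1$ contains exactly one pair of roots. They are simple, travel, and are the limits of the collisional pair $n$. The root with $\omega'>0$ is*

$$\omega_n=-ik\sigma\sqrt{w_n},\qquad w_n=\lim_{j\to\infty}T_n^{\,j}(w), \tag{2.22}$$

*for any $w$ in the upper half-plane. After the first step, each step divides the error by at least $4n$, uniformly in $k$.*

If one starts at the boundary point $w=0$, where $S_0=1$, the first step is

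$$W_j\big((1-\kappa)^2/2\pi\big),\qquad j=2n\ \text{ for }\kappa>1,\qquad j=2n+1\ \text{ for }\kappa<1.$$

This is the Lambert expression in Eq. (2.69) of [2]; Eq. (3.48) there differs by a factor 4 in the argument. For a given $\kappa$, only every second Lambert branch corresponds to a mode. The singularity at $r_ak=1$ comes from replacing $\kappa-S_0(w)$, which never vanishes for $\operatorname{Im}w>0$, by $\kappa-1$.

## 3. Plasma – gravitational analogy and the windows of wave propagation.

By Result 1, plasma and gravitating matter have the same number of modes in every cell except $C_0$. We now determine when these modes travel.

**A) The windows.** Let $n\ge1$. By (2.5), $F\to+\infty$ at both ends of $(a+2n-1,a+2n)$, and $F\to-\infty$ at both ends of $(a+2n,a+2n+1)$. Define

$$\kappa_n^+(a)=\min_{(a+2n-1,\,a+2n)}F,\qquad \kappa_n^-(a)=\max_{(a+2n,\,a+2n+1)}F. \tag{3.1}$$

On the first interval $E>0$, and on the second $E<0$. Hence (2.8) gives

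$$\kappa_n^+>0,\qquad \kappa_n^-<\frac a{(a+1)(a+2)}<\frac15. \tag{3.2}$$

No real value is taken by $F$ more than twice in $C_n$. This includes the value zero, since three zeros would persist for small $\kappa$. It follows that $\kappa_n^-<\kappa_n^+$, because otherwise the value $\kappa_n^+$ would be taken four times. It also follows that each interval contains just one critical point, which is nondegenerate. So $\kappa_n^\pm$ are smooth functions of $a$.

The cell contains no real root precisely when

$$\kappa_n^-(a)<\kappa<\kappa_n^+(a). \tag{3.3}$$

Define $\kappa_0^-$ by (3.1) as well. It is negative, since $C_0$ has only one root for small $\kappa>0$. The Langmuir pair travels precisely when $\kappa_0^-<\kappa<0$.

Consider small $a$, and put $\mu=q-a$. Near $\mu=2n$, $n\geq1$, formula (2.5) reads

$$\frac Fa=P(\mu,a)+\frac{\varepsilon}{2n-\mu},\qquad P(\mu,0)=\frac1{\mu(\mu-1)},\qquad \varepsilon=\frac{R_{2n}}a\sim\frac{a^{2n-1}}{(2n-1)!},$$

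where $P$ is analytic near $(2n,0)$. Set $\mu=2n+t\sqrt\varepsilon$. As $a\to0$, locally uniformly for complex $t\ne0$,

$$\frac{F/a-P(2n,a)}{\sqrt\varepsilon}\to-ct-\frac1t,\qquad c=\frac{4n-1}{[2n(2n-1)]^2}.$$

The critical values of the limit are $\pm2\sqrt c$. The critical points in (3.1) are unique, so

$$\frac{\kappa_n^\pm}a\to\frac1{2n(2n-1)},\qquad \frac{\kappa_n^+-\kappa_n^-}a\sim\frac2{n(2n-1)}\sqrt{\frac{4n-1}{(2n-1)!}}\;a^{n-1/2}. \tag{3.4}$$

In particular $\kappa_n^\pm\to0$. Also $\kappa_0^-\to0$, because $F(a+\frac12)\to0$ by (2.5). For gravitation, $\kappa/a=\nu^2/\omega_J^2$.

For large $a$ we use the reflection formula for $\Gamma$. For real $\mu>0$ it gives

$$|E|=\frac{H(\mu)}{|\sin\pi\mu|},\qquad H(\mu)=\frac{\pi(a+\mu)e^aa^\mu}{\Gamma(\mu+1)}. \tag{3.5}$$

Since $|S|\le1$, we get $\kappa_n^\pm\to\pm\infty$ and $\kappa_0^-\to-\infty$ as $a\to\infty$.

It remains to follow the edges between these limits. At fixed $b$, (2.4) gives $\partial K/\partial a=F/a$, and this identity continues analytically. Thus $\partial F/\partial a=(F-1)/q+qF/a$. At the critical point $q$ defining an edge,

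$$\frac{d\kappa_n^\pm}{da}=\frac{\kappa_n^\pm\,(q^2+a)-a}{aq}. \tag{3.6}$$

The right side is negative when the edge is negative. For $n\ge1$ it is positive when the edge is at least $1/5$, because $q^2+a>(a+1)^2+a\ge5a$.

So $\kappa_n^-$ crosses each negative level exactly once, and $\kappa_n^+$ crosses each level $\kappa\ge1/5$ exactly once. By (3.2), the other edge is irrelevant in these two cases.

The behaviour is different for small positive $\kappa$. By (3.4), $\kappa_n^-(a_1)>0$ for some small $a_1$. If $0<\kappa<\kappa_n^-(a_1)$, the pair travels for large $a$ and is aperiodic at $a_1$. It travels again at some smaller $a$, since both edges tend continuously to zero.

**Result 4.** *The pair $n\ge1$ travels exactly in the nonempty window (3.3). In plasma (including $n=0$), and in gravitating matter with $r_a^2k^2\ge1/5$, each pair has a unique critical collision frequency $\nu_n(k)$ and travels exactly for $\nu<\nu_n(k)$. For sufficiently long gravitational waves the pair stops travelling and then starts again as $\nu$ grows. As $k\sigma/\nu\to0$, its window shrinks according to (3.4) to the resonance*

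$$\nu=\frac{\omega_J}{\sqrt{2n(2n-1)}}. \tag{3.7}$$

**B) The number of open windows.** Fix $\kappa\ne0$. If $H$ and $S$ are both less than $|\kappa|/2$ at $\mu=2n\pm\frac12$, then $\kappa_n^+<|\kappa|$ and $\kappa_n^->-|\kappa|$. The pair is then aperiodic. For any fixed $a$ this holds for all large $n$.

Now let $a$ be large. By (2.8), $S\le1/(a+1)<|\kappa|/2$ for all $\mu\ge1$. If $H\ge2|\kappa|$ on $[2n-1,2n+1]$, the cell has no real root and the pair travels.

The function $\ln H$ is concave, $H(1)$ is large, and $H\to0$ at infinity. So, for a fixed $c>0$, the set $\{\mu\ge1:H\ge c\}$ is an interval $[1,\mu_c]$. Let

$$\lambda=1/W_0(1/e)\approx3.591,$$

so that $\lambda\ln\lambda=1+\lambda$. For $d=O(\ln a)$, Stirling's formula gives

$$\ln H(\lambda a+d)=-d\ln\lambda+\tfrac12\ln a+O(1).$$

Hence $\mu_c=\lambda a+\ln a/(2\ln\lambda)+O(1)$, both for $c=2|\kappa|$ and for $c=|\kappa|/2$. Each cell occupies a length 2 in $\mu$.

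**Result 5.** *For every $\nu>0$ the number $N$ of travelling pairs is finite. At fixed $k$, as $\nu\to0$,*

$$N=\frac\lambda2\,\frac{k^2\sigma^2}{\nu^2}+\frac{\ln(k\sigma/\nu)}{2\ln\lambda}+O(1). \tag{3.8}$$

*The two leading terms are the same for plasma and for gravitation.*

**C) A universal bound on the damping.** Suppose that a root satisfies $I>\pi$ and $y\ge6x$. We shall show that $|\operatorname{Im}S|>|E|$, which contradicts (2.6). By (2.12), $x>0$, so

$$\sin\alpha\ge\frac6{\sqrt{37}},\qquad \sin2\alpha\le\frac{12}{37},\qquad \cos2\alpha\le-\frac{35}{37}.$$

First we bound $\xi=q/a$. By (2.12), $g(\operatorname{Im}\xi)<\theta/6$, where

$$g(\eta)=\tfrac12\ln(1+\eta^2)-1+\frac{\arctan\eta}{\eta}$$

is increasing. Since $g(3)>0.56>\pi/6$, we have $\operatorname{Im}\xi<3$. Then $x<a/2$ and $\theta<\pi/2$. Since $g(1.6)>0.267>\pi/12$, we conclude that

$$\operatorname{Im}\xi<1.6,\qquad \operatorname{Re}\xi<0.27,\qquad|\xi|<1.63,\qquad|B|<1.9. \tag{3.9}$$

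Next, $G(0)=G'(0)=0$ and $G''=1/b$. With $z=q/\sqrt a$, Taylor's formula gives

$$G=\frac{z^2}2\chi,\qquad \chi=2\int_0^1\frac{1-s}{1-s\xi}\,ds.$$

Here $\operatorname{Im}\chi>0$ and $|\chi|\le1/\sin\alpha<1.014$. By (3.9),

$$\operatorname{Re}\frac1{1-s\xi}\ge\frac1{1+3.51s^2}.$$

The mean of $s^2$ with weight $2(1-s)$ is $1/6$, so Jensen's inequality gives $\operatorname{Re}\chi>0.63$.

As $I>0$, it follows that $2\alpha<\arg G<\pi$. Therefore $\pi<I\le|G|\sin2\alpha$, and

$$|G|>9.68,\qquad \operatorname{Re}G\le-0.945|G|,\qquad 19<|z|^2\le3.2|G|,\qquad \operatorname{Im}z^2\ge\frac{2I}{|\chi|}>6. \tag{3.10}$$

In particular $a=|z|^2/|\xi|^2>7$ and $\operatorname{Re}b>0.73a>5$. Binet's bound $|J(b)|\le1/(12\operatorname{Re}b)$ and (2.10) give $|E|\le3|z|e^{\operatorname{Re}G}$. Thus

$$|z|^4|E|\le3\,(3.2|G|)^{5/2}e^{-0.945|G|}<1.75, \tag{3.11}$$

because the middle expression decreases for $|G|\ge9.68$.

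To estimate $S$, write the equation of the path (2.15) as

$$V+BV^2\int_0^1\frac{s\,ds}{1+s\xi V}=\frac r{z^2}.$$

While $|V|\le1/8$, the second term has modulus at most $1.2|V|^2$ by (3.9). Then $|V|\le r/(0.85|z|^2)$. For $r\le2$ this is strictly less than $1/8$, so by continuity these estimates hold on all of $0\le r\le2$. On this interval

$$-\operatorname{Im}V\ge\frac{6r-1.7r^2}{|z|^4}.$$

The integrand for $\operatorname{Im}S$ in (2.16) has one sign for all $r$. Hence

$$|z|^4|\operatorname{Im}S|\ge\frac{64}{81}\int_0^2e^{-r}(6r-1.7r^2)\,dr=\frac{64}{81}\,(2.6-e^{-2})>1.9.$$

Together with (3.11) this is the required contradiction. So $|y|<6x$ for every travelling root with $n\ge1$.

Two absolute bounds follow from $(2n-1)\pi<I<x\theta$. Since $\theta<\pi$, we have $x>2n-1$. If $x\ge a/2$, this gives $x^2>(2n-1)a/2$. If $x<a/2$, then $\theta\le|y|/(a-x)<12x/a$, which gives $x^2>(2n-1)\pi a/12$. In both cases $x^2>(2n-1)a/4$.

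For $\nu=0$ the constant 6 can be reduced to 3. Suppose that a root with $n\ge1$ has $\operatorname{Im}z\ge3\operatorname{Re}z$. By (2.20), $\operatorname{Im}w>3\pi$, so $|w|>5\pi$ and $\operatorname{Re}w\le-0.8|w|$. Jensen's inequality with the weight $v^2$, together with (2.18), gives

$$\frac{3\pi}{(|w|+3)^2}\le|\operatorname{Im}S_0|\le\sqrt{2\pi|w|}\;e^{-0.4|w|}.$$

But $\sqrt{2\pi t}\,(t+3)^2e^{-0.4t}$ decreases for $t\ge5\pi$ and is less than 7 at $t=5\pi$. Since $7<3\pi$, this is impossible.

**Result 6.** *At every wave number and every collision frequency, a travelling wave of the pair $n\ge1$ satisfies*

$$-\omega''>\max\Big\{\frac{|\omega'|}6,\ \ (2n-1)\nu,\ \ \frac{\sqrt{2n-1}}2\,k\sigma\Big\}. \tag{3.12}$$

*For $\nu=0$ one has moreover $-\omega''>|\omega'|/3$. In gravitating matter these bounds cover all travelling waves. The amplitude of each such wave falls by more than the factor $e^{\pi/3}$ in one period.*

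This locates the limit of the plasma – gravitational analogy. The only wave that can be weakly damped is the Langmuir wave in $C_0$. In gravitating matter that cell holds a single root, which must be aperiodic. The constants in (3.12) are not claimed to be optimal.

**D) The generalized Boltzmann equation.** The kinetic equation used in [2] differs from (2.1), so its window must be checked separately. In units $k\sigma=1$, its unapproximated dispersion equation [2, Eq. (3.30)] is

$$\kappa=\Big\langle\frac{iv(1-\tau D)}{D-\tau D^2+\nu_r}\Big\rangle,\qquad D=i(v-\omega), \tag{3.13}$$

with a non-locality time $\tau>0$ and a relaxation rate $\nu_r>0$. For real $\omega$ the integrand is regular, and no rule for bypassing poles is needed.

Define $0<c_1<c_2$ by $c_2-c_1=1/\tau$ and $c_1c_2=\nu_r/\tau$. Partial fractions turn (3.13) into

$$\kappa=\frac{c_2S_0\big((c_1-i\omega)^2\big)+c_1S_0\big((c_2+i\omega)^2\big)}{c_1+c_2}.$$

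For real $\omega$, the imaginary part of the right side is

$$\frac{2\omega c_1c_2}{c_1+c_2}\,[L(c_1)-L(c_2)],\qquad L(c)=\Big\langle\frac{v^2}{[c^2+(v+\omega)^2][c^2+(v-\omega)^2]}\Big\rangle.$$

The function $L$ is strictly decreasing, so this vanishes only at $\omega=0$. *Equation (3.13) therefore has no undamped travelling wave for any $k$, $\tau$ and $\nu_r$.*

**Conclusion**

The spectrum of a Maxwellian medium with Lenard – Bernstein collisions has been classified without any small parameter, for attraction and for repulsion. The quantum number of a mode is the number of its cell (2.13). Travelling waves with $n\ge1$ are given exactly by the iterations (2.17) and (2.22), and the earlier Lambert formula is the first step of the second one.

Gravitational windows exist as the intervals (3.3) in which a mode travels, and their number obeys (3.8). The undamped window at $r_ak=1$ is a consequence of dropping the regular part of the dispersion function. At that wave number the only undamped mode is the static Jeans mode, and at all wave numbers travelling waves of gravitating matter obey (3.12).
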